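\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Homeo}{\mathrm{Homeo}^+(\mathbb R)}

\title{Almost-periodic coordinates for group actions on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Deroin: every orientation preserving action of a finitely generated group on the real line is conjugate to an almost-periodic action, which can be chosen without almost fixed point if the original action has no global fixed point. We conjugate the maximum of the generators to the unit translation, and then take a weighted sum of all the words in the generators as a new coordinate. The required estimates are read off from this series.
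\end{abstract}

\section{Introduction}

A countable group is \textit{left-orderable} exactly when it acts faithfully on the real line by increasing homeomorphisms, see~\cite{DNR}. One difficulty in studying such actions is that the line is not compact. Deroin~\cite{D} showed that, for a finitely generated group, an action without global fixed point can be conjugated to an \textit{almost-periodic} action without \textit{almost fixed point}. The line then becomes an orbit of a flow on a compact space, on which the group still acts without global fixed point. He deduced a new proof of Witte Morris's theorem that amenable left-orderable groups are locally indicable~\cite{W}. This compactification is also a main tool in the work of Deroin and Hurtado on higher rank lattices~\cite{DH}.

We know of two earlier proofs. The original one (see also~\cite{DNR}) first makes the action Lipschitz, by averaging a probability measure with density $1/x^2$ near infinity and estimating derivatives; this step is credited in~\cite{D} to a discussion with Arnaud. It then bounds the displacements by a piecewise affine change of coordinate, and a distortion estimate is needed to show that the Lipschitz property survives. The other proof, by Deroin, Kleptsyn, Navas and Parwani~\cite{DKNP}, rests on the recurrence of symmetric random walks and on stationary Radon measures. It gives more, namely harmonic coordinates for minimal actions. For the Lipschitz property alone, which on compact $1$-manifolds goes back to~\cite{DKN}, Hamenst\"adt~\cite{H} and Choi and Kim~\cite{CK} have given short proofs by summing the images of a bounded metric with exponentially decreasing weights. They do not control displacements.

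In this note we control the displacements first. Once the generators move points by at most $1$, the homeomorphisms themselves can be summed, and their sum is the conjugacy we are looking for. No measures, derivatives or distortion estimates are needed. The two ingredients are borrowed: the maximum of the generators and the exponential weights both appear in~\cite{D}, our Lipschitz estimate is the one used in~\cite{H,CK}, and conjugating by an average of iterates is a classical device for circle maps~\cite{He}. Our contribution is the observation that, in this order, a single series gives the Lipschitz bound together with both bounds on the displacement.

The proof occupies Sections~\ref{s:ap} and~\ref{s:main}, and relies only on the Arzel\`a--Ascoli theorem and elementary calculus. Section~\ref{s:compact} recalls how the compactification follows.

\section{Almost-periodic homeomorphisms and actions}\label{s:ap}

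We use the definitions of~\cite{D}. An \textit{action} of a group $G$ on the line is a morphism $\rho$ from $G$ to the group $\Homeo$ of increasing homeomorphisms. An element $h\in\Homeo$ is \textit{almost-periodic} if the translates of the function $h-\mathrm{id}$ form a relatively compact subset of $C^0(\R)$, for the topology of uniform convergence on compact sets. An action $\rho$ is almost-periodic if every $\rho(g)$ is. When $G$ has a finite generating set $\mathcal G$, the action has an \textit{almost fixed point} if
\[ \inf_{x\in\R}\ \max_{g\in\mathcal G}\,|\rho(g)(x)-x|=0 .\]
We say that $h$ has \textit{bounded displacement} if $h-\mathrm{id}$ is bounded. A set of homeomorphisms is \textit{symmetric} if it is closed under taking inverses. The following criterion is standard.

\begin{lemma}\label{l:criterion}
Suppose that $\rho(G)$ is generated by a finite symmetric set $S$ of Lipschitz maps with bounded displacement. Then $\rho$ is almost-periodic. If moreover $\max_{s\in S}|s(x)-x|\geq 1$ for every $x$, then $\rho$ has no almost fixed point, whatever the finite generating set $\mathcal G$.
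\end{lemma}

\begin{proof}
Both properties are preserved by composition, so $h-\mathrm{id}$ is bounded and Lipschitz for every $h\in\rho(G)$. Its translates are therefore relatively compact, by the Arzel\`a--Ascoli theorem.

Given a sequence of points $x_n$, the elements $h\in\rho(G)$ such that $h(x_n)-x_n\to0$ form a subgroup, because all elements of $\rho(G)$ are Lipschitz. If this subgroup contains $\rho(\mathcal G)$, then it contains $S$, which the last hypothesis forbids.
\end{proof}

\section{Conjugacies without almost fixed points}\label{s:main}

\begin{theorem}[Deroin]\label{t:main}
Let $\rho$ be an action of a finitely generated group $G$ on the line. Then $\rho$ is topologically conjugate to an almost-periodic action. If $\rho$ has no global fixed point, the latter action can be chosen without almost fixed point.
\end{theorem}

We make two changes of coordinate. In both lemmas, $S$ is a nonempty finite symmetric subset of $\Homeo$ whose elements have no common fixed point.

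\begin{lemma}\label{l:max}
After conjugating $S$ by an element of $\Homeo$, we have
\begin{equation}\label{eq:max}
\max_{s\in S}s(x)=x+1\qquad\text{for every }x\in\R .
\end{equation}
\end{lemma}

\begin{proof}
The map $f=\max_{s\in S}s$ is an increasing homeomorphism. Every point $x$ is moved by some $s\in S$, hence is moved to the right by $s$ or by $s^{-1}$; so $f(x)>x$. As $f$ has no fixed point, the images of $[0,f(0))$ under the powers of $f$ partition the line. The formula
\[ \psi(f^n(x))=n+x/f(0),\qquad n\in\Z,\quad 0\leq x<f(0), \]
thus defines $\psi\in\Homeo$ with $\psi\circ f=\psi+1$. Since $\psi$ is increasing, $\max_{s\in S}\psi s\psi^{-1}=\psi f\psi^{-1}$, and this is the unit translation.
\end{proof}

\begin{lemma}\label{l:sum}
Assume \eqref{eq:max}, and let $K=2|S|$. There is $\varphi\in\Homeo$ such that the maps $\tilde s=\varphi s\varphi^{-1}$, $s\in S$, are $K$-Lipschitz and satisfy
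\begin{equation}\label{eq:disp}
1\leq\max_{s\in S}|\tilde s(u)-u|\leq 6\qquad\text{for every }u\in\R .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:max} we have $s(x)\leq x+1$ and $x=s^{-1}(s(x))\leq s(x)+1$, so that $|s(x)-x|\leq1$ for every $s\in S$. A word $w=s_1\cdots s_n$ in the alphabet $S$, of length $|w|=n$, acts as $s_1\circ\dots\circ s_n$, and therefore $|w(x)-x|\leq |w|$. Define
\[ \varphi(x)=\sum_{w}K^{-|w|}\,w(x), \]
where $w$ runs over all words, reduced or not, including the empty one. The words of length $n$ have total weight $2^{-n}$, and $\sum_{n\geq0}2^{-n}=\sum_{n\geq0}n2^{-n}=2$. Hence the series converges absolutely and uniformly on compact sets, and
\begin{equation}\label{eq:close}
|\varphi(x)-2x|\leq2 .
\end{equation}
For $x<y$, all the terms of the series
\[ \varphi(y)-\varphi(x)=\sum_w K^{-|w|}\bigl(w(y)-w(x)\bigr) \]
are positive. Keeping only the empty word, or only the words whose last letter is a given $s\in S$, we get respectively
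\begin{align}
\varphi(y)-\varphi(x)&\geq y-x,\label{eq:empty}\\
\varphi(y)-\varphi(x)&\geq K^{-1}\bigl(\varphi(s(y))-\varphi(s(x))\bigr).\label{eq:last}
\end{align}
By \eqref{eq:close} and \eqref{eq:empty}, the continuous map $\varphi$ is an increasing homeomorphism, and \eqref{eq:last} says that $\tilde s$ is $K$-Lipschitz. Finally, at the point $u=\varphi(x)$ we have $\tilde s(u)-u=\varphi(s(x))-\varphi(x)$. By \eqref{eq:close}, this is at most $2|s(x)-x|+4\leq6$ in absolute value. By \eqref{eq:empty}, it is at least $1$ when $s$ is chosen so that $s(x)=x+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $S$ be a finite symmetric generating set of $\rho(G)$. If $\rho$ has no global fixed point, Lemmas~\ref{l:max} and~\ref{l:sum} conjugate it to an action satisfying all the hypotheses of Lemma~\ref{l:criterion}. Otherwise, as in~\cite{D}, apply these two lemmas to $S$ together with the translations $x\mapsto x\pm1$. The elements of $S$ again become Lipschitz with bounded displacement, and the first part of Lemma~\ref{l:criterion} applies.
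\end{proof}

\section{Compactification of the action}\label{s:compact}

For completeness, we derive the geometric form of the theorem. The construction is that of~\cite{D}, with a torus factor to make the flow free.

\begin{corollary}
Let a finitely generated group $G$ act on the line without global fixed point. There are a compact metrizable space $X$, a free continuous flow $\Phi$ on $X$, and an action of $G$ on $X$ by homeomorphisms which preserves each $\Phi$-orbit and has no global fixed point. Moreover, on some dense $\Phi$-orbit, parametrized by time, this action is conjugate to the given one.
\end{corollary}

\begin{proof}
Let $\mathcal G$ be a finite symmetric generating set of $G$. Let $Y$ be the set of actions $\rho$ such that the maps $\rho(g)$, $g\in\mathcal G$, are $2|\mathcal G|$-Lipschitz and
\[ 1\leq\max_{g\in\mathcal G}|\rho(g)(x)-x|\leq6\qquad\text{for every }x\in\R. \]
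By Lemmas~\ref{l:max} and~\ref{l:sum}, it contains a conjugate $\rho_0$ of the given action. Equip $Y$ with the topology of uniform convergence of each $\rho(g)$ on compact sets. The above bounds and the identities $\rho(gh)=\rho(g)\rho(h)$ and $\rho(e)=\mathrm{id}$ pass to limits, so $Y$ is compact and metrizable by the Arzel\`a--Ascoli theorem.

Put $\rho^t(g)(x)=\rho(g)(x+t)-t$. For $p=(\rho,\theta)\in Y\times\R^2/\Z^2$, define
\[ \Phi_t(p)=\bigl(\rho^t,\ \theta+t(1,\sqrt2)\bigr),\qquad g\cdot p=\Phi_{\rho(g)(0)}(p). \]
Then $\Phi$ is a free continuous flow, and $g\cdot p$ depends continuously on $p$. Since $\rho^t(g)(0)=\rho(g)(t)-t$, we have
\begin{equation}\label{eq:orbit}
g\cdot\Phi_t(p)=\Phi_{\rho(g)(t)}(p).
\end{equation}
Taking $t=\rho(h)(0)$ gives $g\cdot(h\cdot p)=(gh)\cdot p$. As $e\cdot p=p$, the group $G$ acts by homeomorphisms preserving the $\Phi$-orbits. No point is fixed by $G$, because the flow is free and $\rho(g)(0)\neq0$ for some $g\in\mathcal G$. Take for $X$ the closure of the $\Phi$-orbit of $(\rho_0,0)$. It is invariant under $\Phi$, hence under $G$, and \eqref{eq:orbit} identifies the action on this orbit with $\rho_0$.
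\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{CK} I. Choi and S.-h. Kim, \textit{Smoothing countable group actions on metrizable spaces}, arXiv:2410.06077.

\bibitem{D} B. Deroin, \textit{The group of almost-periodic homeomorphisms of the real line}, arXiv:1102.4524. Published as \textit{Almost-periodic actions on the real line}, Enseign. Math. (2) \textbf{59} (2013), 183--194.

\bibitem{DH} B. Deroin and S. Hurtado, \textit{Non left-orderability of lattices in higher rank semi-simple Lie groups}, arXiv:2008.10687.

\bibitem{DKN} B. Deroin, V. Kleptsyn and A. Navas, \textit{Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire}, Acta Math. \textbf{199} (2007), 199--262.

\bibitem{DKNP} B. Deroin, V. Kleptsyn, A. Navas and K. Parwani, \textit{Symmetric random walks on $\mathrm{Homeo}^+(\mathbf R)$}, Ann. Probab. \textbf{41} (2013), 2066--2089.

\bibitem{DNR} B. Deroin, A. Navas and C. Rivas, \textit{Groups, Orders, and Dynamics}, arXiv:1408.5805.

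\bibitem{H} U. Hamenst\"adt, \textit{Actions of finitely generated groups on compact metric spaces}, arXiv:2308.16136.

\bibitem{He} M. R. Herman, \textit{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES \textbf{49} (1979), 5--233.

\bibitem{W} D. Witte Morris, \textit{Amenable groups that act on the line}, Algebr. Geom. Topol. \textbf{6} (2006), 2509--2518.

\end{thebibliography}
\end{small}

\end{document}
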